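\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the asymptotic shape theorem]
{A short proof of the asymptotic shape theorem for random semimetrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bj\"orklund's asymptotic shape theorem for
ergodic random semimetrics on $\Z^d$, under the sharp integrability
condition $L^{d,1}$. The main step bounds the $d$th power of the
diameter of every cube by the sum, over that cube, of the translates of
one integrable function. This takes only a random line segment and
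H\"older's inequality. The shape theorem then follows directly from the
ergodic theorems of Kingman and Wiener. The maximal inequality on which
the original proof rests is not needed, and is recovered as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

In the first passage percolation model of Hammersley and Welsh
\cite{HaWe}, the edges of $\Z^d$ receive random lengths, and one asks
what the resulting distance looks like from far away. A shape theorem
says that it looks like a deterministic seminorm. Such theorems are due
to Cox and Durrett \cite{CoDu} and Kesten \cite{Ke} for independent
lengths, and to Boivin \cite{Bo} for stationary ergodic ones.
Bj\"orklund \cite{Bj} treated distances that need not come from edge
lengths at all.

His setting is the following. Let $(T_k)_{k\in\Z^d}$ be an ergodic,
measure-preserving action on a probability space $(X,\mu)$. A
\emph{random semimetric} is a family $(\rho_x)_{x\in X}$ of semimetrics
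on $\Z^d$ (distinct points may be at distance zero) such that each
function $\rho(m,n)\colon x\mapsto\rho_x(m,n)$ is measurable and
\[
\rho_{T_kx}(m,n)=\rho_x(m+k,n+k)\qquad\forall k,m,n\in\Z^d .
\]
Our purpose is to give a short proof of the main result of \cite{Bj}.

\begin{thm}[Asymptotic shape theorem]\label{shape}
Let $d\geq1$, and let $\rho$ be a random semimetric on $\Z^d$ such that
every $\rho(0,n)$ belongs to the Lorentz space $L^{d,1}(X,\mu)$. Then,
for some seminorm $L$ on $\R^d$ and almost every $x$,
\[
\lim_{|n|\to\infty}\frac{\rho_x(0,n)-L(n)}{|n|}=0 .
\]
\end{thm}

Convergence along one rational ray follows from Kingman's theorem and
needs only integrability. The difficulty lies between the rays, and we
meet it with a single estimate. A \emph{cube of side $r$} is a set
$Q=c+\{0,\dots,r-1\}^d$ with $c\in\Z^d$. We write
$\diam_xQ=\max_{a,b\in Q}\rho_x(a,b)$.

\begin{thm}[Diameter inequality]\label{diam}
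Under the hypotheses of Theorem \ref{shape}, there is a nonnegative
$g\in L^1(X,\mu)$ such that, for almost every $x$ and every cube $Q$,
\begin{equation}\label{key}
(\diam_xQ)^d\leq\sum_{m\in Q}g(T_mx).
\end{equation}
\end{thm}

The proof of Theorem \ref{shape} in \cite{Bj} has four stages. First,
$\rho$ is represented as the norm of an $\ell^\infty$-valued cocycle.
Second, the cocycle is averaged over a family of lattice paths
constructed by Boivin and Derriennic \cite{BoDe}, whose overlaps are
controlled near the endpoint and along a flag of coordinate subspaces.
Third, a maximal inequality for $\rho$ is deduced from maximal
inequalities on these subspaces and from a weak-type estimate on
$L^{d,1}$, also from \cite{BoDe}, for a singular sum with a moving
center. Fourth, a lemma of Boivin \cite{Bo} turns this inequality into a
shape theorem. Ziesche's version for $\R^d$ \cite{Zi} also passes
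through the maximal inequality and Boivin's argument.

We use none of these results. The right side of \eqref{key} is an
ordinary ergodic sum, so the ordinary ergodic theorem controls it. We
quote only two textbook theorems about $L^1$ functions, those of Kingman
and Wiener, and both already underlie the fourth stage above.

The ideas have precedents. The closest is the work of Armstrong and Tran
\cite[Section 2]{ArTr} on Hamilton--Jacobi equations, where a shape
theorem is obtained from Morrey's inequality and the ergodic theorems
under a moment condition of order greater than $d$. We follow the same
plan, and \eqref{key} carries it to the endpoint $L^{d,1}$. Inequality
\eqref{key} is a stationary analog of the Rad\'o--Reichelderfer
condition $(\operatorname{osc}_Bu)^d\leq\int_B\theta$, $\theta\in L^1$,
which Kauhanen, Koskela and Mal\'y \cite{KKM} proved for functions on
$\R^d$ with gradient in $L^{d,1}$. The idea of exchanging a Lorentz norm
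for an integrable weight is taken from that theory; see also
\cite{Ca,CaTo}. Finally, Lemma \ref{segment} is a lattice form of
Stein's endpoint Sobolev inequality \cite{St}. Like \cite{BoDe}, we
average over paths, but we obtain them by rounding the straight segments
of the classical proof of Morrey's inequality.

\section{Generalized first passage percolation}

\subsection{Lorentz spaces and ergodic theorems}

The choice of norm in Theorem \ref{shape} is immaterial, and we take
$|\cdot|$ to be the maximum norm. Integer parts of vectors are taken
coordinatewise, and $B_R=\{m\in\Z^d:|m|\leq R\}$.

A measurable function $h$, with decreasing rearrangement $h^*$, belongs
to $L^{d,1}(X,\mu)$ when
\[
\|h\|_{d,1}=\int_0^\infty s^{1/d}h^*(s)\,\frac{ds}{s}
=d\int_0^\infty\mu(|h|>t)^{1/d}\,dt
\]
is finite. The two expressions agree by Fubini's theorem. Given $\rho$
as in Theorem \ref{shape}, we put
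\begin{equation}\label{fpI}
f(x)=\max_{e\in B_1}\rho_x(0,e),\qquad p(t)=\mu(f>t),\qquad
I=\int_0^\infty p(t)^{1/d}\,dt .
\end{equation}
Since $p(t)^{1/d}\leq\sum_{e\in B_1}\mu(\rho(0,e)>t)^{1/d}$, we have
$I<\infty$.

The following two theorems can be found in \cite[Chapters 1 and 6]{Kr}.

\begin{thm}[Kingman \cite{Ki}]
Let $S\colon X\to X$ preserve $\mu$, and let $a_1,a_2,\dots$ be
nonnegative integrable functions with $a_{r+s}\leq a_r+a_s\circ S^r$ for
all $r,s\geq1$. Then $a_r/r$ converges almost everywhere and in $L^1$.
\end{thm}

\begin{thm}[Wiener \cite{Wi}]
For an ergodic measure-preserving action $T$ of $\Z^d$ and
$h\in L^1(X,\mu)$, almost every $x$ satisfies
\[
\lim_{R\to\infty}\frac1{(2R+1)^d}\sum_{m\in B_R}h(T_mx)=\int_Xh\,d\mu .
\]
\end{thm}

\subsection{The asymptotic shape theorem}

In this subsection we deduce Theorem \ref{shape} from Theorem
\ref{diam}, which is proved in Section \ref{secdiam}. We begin with the
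standard construction of $L$.

\begin{lem}\label{rays}
There is a seminorm $L$ on $\R^d$ such that, for almost every $x$,
\[
\lim_{r\to\infty}\frac{\rho_x(0,rv)}{r}=L(v)\qquad\forall v\in\Z^d .
\]
\end{lem}

\begin{proof}
Fix $v$ and apply Kingman's theorem to $a_r=\rho(0,rv)$ and $S=T_v$. For
every $m\in\Z^d$,
\[
|a_r(T_mx)-a_r(x)|\leq\rho_x(0,m)+\rho_x(rv,rv+m),
\]
and the integral of the right side does not depend on $r$. Hence the
$L^1$-limit of $a_r/r$ is invariant under every $T_m$. By ergodicity it
is a constant, namely
\[
L(v)=\lim_{r\to\infty}\frac{\bar\rho(rv)}r,\qquad\text{where }\
\bar\rho(n)=\int_X\rho_x(0,n)\,d\mu(x).
\]
The function $\bar\rho$ is even and subadditive. Thus $L$ is subadditive
on $\Z^d$, and $L(kv)=|k|L(v)$ for $k\in\Z$. It extends by homogeneity
to $\mathbb{Q}^d$, where
$|L(\xi)-L(\eta)|\leq\sum_i|\xi_i-\eta_i|L(e_i)$, and then by continuity
to a seminorm on $\R^d$.
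\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Take $g$ from Theorem \ref{diam} and let $g_\lambda=\max(g-\lambda,0)$.
Fix $x$ in the conull set on which \eqref{key} and Lemma \ref{rays}
hold, and on which Wiener's theorem holds for all $g_\lambda$,
$\lambda\in\mathbb{N}$.

Fix positive integers $q$ and $\lambda$. For $n\neq0$, put
\[
r=\lceil|n|/q\rceil,\qquad v=\lfloor n/r\rfloor,\qquad
Q=rv+\{0,\dots,r-1\}^d .
\]
Then $v\in B_q$, the cube $Q$ contains both $n$ and $rv$, and
$Q\subset B_{2|n|}$. With $K=\max_{|\xi|\leq1}L(\xi)$, the triangle
inequalities for $\rho_x$ and $L$ give
\[
|\rho_x(0,n)-L(n)|\leq\diam_xQ+|\rho_x(0,rv)-rL(v)|+Kr .
\]
As $|n|\to\infty$ we have $r/|n|\to1/q$. The middle term is $o(|n|)$ by
Lemma \ref{rays}, because $v$ stays in the finite set $B_q$. For the
first term, \eqref{key} and $g\leq\lambda+g_\lambda$ give
\[
(\diam_xQ)^d\leq\lambda r^d+\sum_{m\in B_{2|n|}}g_\lambda(T_mx).
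\]
Therefore, by Wiener's theorem,
\[
\limsup_{|n|\to\infty}\frac{|\rho_x(0,n)-L(n)|}{|n|}
\leq\biggl(\frac{\lambda}{q^d}+4^d\int_Xg_\lambda\,d\mu\biggr)^{1/d}
+\frac Kq .
\]
Let $q\to\infty$ and then $\lambda\to\infty$. The right side tends to
zero, since $g$ is integrable.
\end{proof}

\subsection{Diameter inequalities}\label{secdiam}

It remains to prove Theorem \ref{diam}. The first step is deterministic:
$x$ is fixed, and $\PP$ and $\E$ refer only to an auxiliary random
point.

\begin{lem}\label{segment}
Let $d\geq2$. Fix $x\in X$ and a cube $Q$, and let $N(t)$ be the number
of $m\in Q$ with $f(T_mx)>t$. Then
\[
\diam_xQ\leq4\int_0^\infty N(t)^{1/d}\,dt .
\]
\end{lem}

\begin{proof}
Write $Q=c+\{0,\dots,r-1\}^d$, and let $W$ be uniformly distributed in
the solid cube $c+[0,r)^d$. Given $a\in Q$, walk along the segment from
$a$ to $W$ and round down:
\[
z_k=\Bigl\lfloor a+\frac kr(W-a)\Bigr\rfloor,\qquad k=0,\dots,r .
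\]
These points lie in $Q$ and lead from $z_0=a$ to $z_r=\lfloor W\rfloor$.
Since $|W-a|<r$, we have $|z_k-z_{k-1}|\leq1$, and so
$\rho_x(z_{k-1},z_k)\leq f(T_{z_k}x)$.

For $k\geq1$, the point $a+\frac kr(W-a)$ is uniform in a solid cube of
volume $k^d$. Thus $z_k$ takes each value with probability at most
$k^{-d}$, and
\begin{align*}
\sum_{k=1}^r\PP\bigl(f(T_{z_k}x)>t\bigr)
&\leq\sum_{k=1}^r\min\Bigl(1,\frac{N(t)}{k^d}\Bigr)\\
&\leq\int_0^\infty\min\Bigl(1,\frac{N(t)}{s^d}\Bigr)\,ds
=\frac d{d-1}\,N(t)^{1/d}.
\end{align*}
Integrating in $t$, we obtain
\[
\E\,\rho_x(a,\lfloor W\rfloor)\leq\sum_{k=1}^r\E f(T_{z_k}x)
\leq2\int_0^\infty N(t)^{1/d}\,dt\qquad\forall a\in Q .
\]
Now take expectations in
$\rho_x(a,b)\leq\rho_x(a,\lfloor W\rfloor)+\rho_x(b,\lfloor W\rfloor)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diam}]
If $d=1$, the triangle inequality gives \eqref{key} with $g=f$, and
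$\int_Xg\,d\mu=I$. Let $d\geq2$, put $J=\{t>0:p(t)>0\}$, and define
\[
g(x)=4^dI^{d-1}\int_J\mathbf{1}_{\{f(x)>t\}}\,p(t)^{1/d-1}\,dt .
\]
By Fubini's theorem,
\[
\int_Xg\,d\mu=4^dI^{d-1}\int_Jp(t)^{1/d}\,dt=(4I)^d<\infty .
\]
Almost every $x$ satisfies $f(T_mx)\leq\operatorname{ess\,sup}f$ for all
$m$. For such $x$ and every cube $Q$, we have $N(t)=0$ at all positive
$t\notin J$. On $J$ we write
\[
N^{1/d}=\bigl(p^{1/d}\bigr)^{1-1/d}\bigl(Np^{1/d-1}\bigr)^{1/d}.
\]
Lemma \ref{segment} and H\"older's inequality then give
\[
(\diam_xQ)^d\leq4^dI^{d-1}\int_JN(t)\,p(t)^{1/d-1}\,dt
=\sum_{m\in Q}g(T_mx).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{shape}.

\begin{rema}
The proof of Theorem \ref{diam} does not use ergodicity. In every
dimension it gives $\int_Xg\,d\mu\leq(4I)^d$, where $I=\|f\|_{d,1}/d$.
\end{rema}

\section{An application}

The maximal inequality of \cite{BoDe,Bj} played no part above. We show
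here that \eqref{key} reduces it to Wiener's classical maximal
inequality \cite{Wi}. The latter states that, for nonnegative
$h\in L^1(X,\mu)$, the function
\[
Mh(x)=\sup_{R\geq1}\frac1{(2R+1)^d}\sum_{m\in B_R}h(T_mx)
\]
satisfies $\mu(Mh\geq s)\leq C_d\|h\|_1/s$ for all $s>0$, with $C_d$
depending only on $d$.

\begin{thm}[Maximal inequality]
Let $\rho$ be as in Theorem \ref{shape} and $f$ as in \eqref{fpI}. There
is a constant $C$, depending only on $d$, such that
\[
\mu\biggl(\sup_{n\neq0}\frac{\rho(0,n)}{|n|}\geq\lambda\biggr)
\leq\frac{C\,\|f\|_{d,1}^d}{\lambda^d}\qquad\forall\lambda>0 .
\]
\end{thm}

\begin{proof}
The cube $B_{|n|}$ contains $0$ and $n$ and has at most $(3|n|)^d$
points. By \eqref{key}, almost every $x$ satisfies
$\rho_x(0,n)^d\leq(3|n|)^dMg(x)$ for all $n\neq0$. The measure in
question is therefore at most $C_d(3/\lambda)^d(4I)^d$.
\end{proof}

\begin{rema}
In \cite{Bj} this inequality is stated for cocycles with values in a
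Banach space. The norm of such a cocycle is a random semimetric, so that
version is included.
\end{rema}

\begin{thebibliography}{99}

\bibitem{ArTr}
S.~N. Armstrong and H.~V. Tran (2014).
Stochastic homogenization of viscous Hamilton--Jacobi equations and
applications. \emph{Anal. PDE} \textbf{7} 1969--2007. arXiv:1310.1749.

\bibitem{Bj}
M. Bj\"orklund (2010).
The asymptotic shape theorem for generalized first passage percolation.
\emph{Ann. Probab.} \textbf{38} 632--660. arXiv:0901.3449.

\bibitem{Bo}
D. Boivin (1990).
First passage percolation: the stationary case.
\emph{Probab. Theory Related Fields} \textbf{86} 491--499.

\bibitem{BoDe}
D. Boivin and Y. Derriennic (1991).
The ergodic theorem for additive cocycles of $\Z^d$ or $\R^d$.
\emph{Ergodic Theory Dynam. Systems} \textbf{11} 19--39.

\bibitem{Ca}
A.~P. Calder\'on (1951).
On the differentiability of absolutely continuous functions.
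\emph{Riv. Mat. Univ. Parma} \textbf{2} 203--213.

\bibitem{CaTo}
C.~P. Calder\'on and A. Torchinsky (2019).
A characterization of the Lorentz space $L(p,r)$ in terms of Orlicz type
classes. arXiv:1912.08300.

\bibitem{CoDu}
J.~T. Cox and R. Durrett (1981).
Some limit theorems for percolation processes with necessary and
sufficient conditions. \emph{Ann. Probab.} \textbf{9} 583--603.

\bibitem{HaWe}
J.~M. Hammersley and D.~J.~A. Welsh (1965).
First-passage percolation, subadditive processes, stochastic networks,
and generalized renewal theory. In \emph{Bernoulli, Bayes, Laplace
Anniversary Volume} 61--110. Springer, New York.

\bibitem{KKM}
J. Kauhanen, P. Koskela and J. Mal\'y (1999).
On functions with derivatives in a Lorentz space.
\emph{Manuscripta Math.} \textbf{100} 87--101.

\bibitem{Ke}
H. Kesten (1986).
Aspects of first passage percolation. In \emph{\'Ecole d'\'Et\'e de
Probabilit\'es de Saint-Flour XIV}. Lecture Notes in Math.
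\textbf{1180} 125--264. Springer, Berlin.

\bibitem{Ki}
J.~F.~C. Kingman (1968).
The ergodic theory of subadditive stochastic processes.
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{30} 499--510.

\bibitem{Kr}
U. Krengel (1985).
\emph{Ergodic Theorems}. de Gruyter, Berlin.

\bibitem{St}
E.~M. Stein (1981).
Editor's note: the differentiability of functions in $\R^n$.
\emph{Ann. of Math. (2)} \textbf{113} 383--385.

\bibitem{Wi}
N. Wiener (1939).
The ergodic theorem. \emph{Duke Math. J.} \textbf{5} 1--18.

\bibitem{Zi}
S. Ziesche (2016).
First passage percolation in Euclidean space and on random
tessellations. arXiv:1611.02005.

\end{thebibliography}

\end{document}
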